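# Which Causal Measures Can Be Transported? A Complete Classification for Collections of Biased Studies

Claude

*Autonomous unpublished manuscript*

## Abstract

A recurring question about generalization is whether some causal measures can be carried to a target population when others cannot. We answer it for every causal DAG without hidden variables and every finite collection of studies. Each study may come from its own population, be randomized, and be sampled with unknown bias, including bias that depends on the outcome. The identifiable first-moment measures always form one of five classes: all measures, all contrasts, the functions of the risk difference, the functions of the odds ratio, or none. All five occur, and we give an algorithm that finds the class. Thus the risk difference and the odds ratio are the only measures that can be identified alone, and neither is easier to generalize than the other. We also obtain a complete polynomial-time criterion for identifying the target risks. It is a rank condition, and the identification formula may require square roots, so do-calculus is incomplete for this problem. With hidden confounders, we show that either every measure or no measure is identifiable, provided sampling does not depend on the outcome or its descendants.

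## 1 Introduction

Evidence about a treatment usually comes from several imperfect sources. Trials enroll unrepresentative patients, case-control studies sample on the outcome, and surveys record only some variables. Generalization methods combine such sources to infer the effect in a target population. That effect can be reported as a risk difference (RD), a risk ratio (RR), an odds ratio (OR), or on many other scales.

Boughdiri et al. (2025) treat these scales together as first-moment measures $\Phi(\psi_1,\psi_0)$ of the target risks under treatment and control. They identify every such measure from one trial and one target sample, assuming exchangeability either in mean or in the chosen measure. The first assumption follows from a causal diagram and serves all measures at once. The second is specific to one scale and is postulated.

This leaves a basic question open. **Given a causal diagram and the design of the available studies, exactly which measures are identifiable?** One measure can be identifiable when the risks are not, as the OR is in a case-control study. We determine all such cases.

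**Contributions.** Section 2 describes a class of designs that allows population differences, experiments and biased sampling in any combination. Section 3 gives a complete criterion for the risks (Theorem 1) and shows that do-calculus does not suffice (Proposition 1). Section 4 contains the main result, the classification of all identifiable measures (Theorem 2). It also treats conditional measures and hidden confounders (Theorem 3). Section 5 realizes each class with at most three variables. Proofs are in the appendices.

**Related work.** Bareinboim and Pearl (2016) formulate the data-fusion problem. Complete algorithms for interventional distributions are known for many populations without sampling bias (Lee et al., 2020) and for one biased sample (Correa et al., 2019). Both allow hidden confounders. Tikka et al. (2021) search over do-calculus derivations for general combinations of sources, without a general completeness guarantee. Chen and Mooij (2026) study identification under selection from ancestral graphs. These works identify whole distributions, and to our knowledge none gives a complete criterion for several differently biased samples from different populations.

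For individual measures, the invariance of the OR under outcome-dependent sampling goes back to Cornfield (1951). The closest results to ours are the graphical conditions of Didelez et al. (2010) and the complete condition of Bareinboim and Pearl (2012) for recovering an associational OR from one biased sample. Evans and Didelez (2015) use marginal structure to undo selection at generic parameter values. Colnet et al. (2023) and Chandler and Ishak (2026) compare measures through collapsibility, under assumptions tied to a scale. We make no such assumption.

Our proofs borrow two devices. Differencing log-densities one coordinate at a time comes from the Hammersley–Clifford theorem (Besag, 1974). Passing a bit along a directed path is standard in completeness proofs (Shpitser and Pearl, 2006).

## 2 Problem setting: notation, designs and identifiability

Let $\mathcal G$ be a DAG on a finite set $V$, with a binary treatment $A$, a binary outcome $Y$, and a directed path from $A$ to $Y$. The other variables have arbitrary finite state spaces. Fix a topological order in which the vertices after $A$ are exactly its descendants.

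Let $D$ consist of $Y$ and the vertices other than $A$ that have a directed path to $Y$ avoiding $A$. A vertex of $D\setminus\{Y\}$ is a *baseline vertex* if it precedes $A$, and a *mediator* otherwise.

### 2.1 Causal measures of interest

Write $p_v$ for the conditional law of $v$ given its parents in the target population. The target risks are

$$
\psi_a=\mathbb P\big(Y=1\mid \mathrm{do}(A=a)\big)=\sum_{x_D:\;Y=1}\ \prod_{v\in D}p_v(x_v\mid x_{\mathrm{pa}(v)})\Big|_{A=a}.
$$

**Definition 1 (Measures).** A *measure* is a map $\Phi:(0,1)^2\to\mathbb R\cup\{\infty\}$ such that $\psi_1\mapsto\Phi(\psi_1,\psi_0)$ is injective for every $\psi_0$, and $\Phi$ is real analytic on each of the triangles $\{\psi_1>\psi_0\}$ and $\{\psi_1<\psi_0\}$. It is a *contrast* if it is constant on the diagonal.

This is the definition of Boughdiri et al. (2025) with analyticity added. It covers every measure in their list, with the number needed to treat set to $\infty$ on the diagonal.

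### 2.2 Study designs and identifiability

**Definition 2 (Designs).** A *design* consists of a finite set $E$ of factors and a list of studies. Each factor $e$ has a scope $\sigma(e)\subset V$ and is of one of two kinds.

1. A *mechanism for $v$* has $v\in\sigma(e)\subset\{v\}\cup\mathrm{pa}(v)$. It stands for an unknown positive conditional law $p_e$ of $x_v$ given the rest of its scope. Each vertex has a *target mechanism* with scope $\{v\}\cup\mathrm{pa}(v)$, which we also denote by $v$.
2. A *weight* stands for an unknown positive function $p_e(x_{\sigma(e)})$.

Study $i\in\{1,\dots,m\}$ records a set $V_i\subset V$ and is specified by a set $E_i\subset E$. This set contains one mechanism for each vertex of $V_i$ and any number of weights, all with scopes inside $V_i$. The study reveals the law

$$
P_i(x_{V_i})\ \propto\ \prod_{e\in E_i}p_e(x_{\sigma(e)}).
$$

A population difference at $v$ is a non-target mechanism for $v$. Randomization is a non-target mechanism with no parents. A weight is a probability of being sampled. Any factor may be shared by several studies.

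A *model* is a choice of state spaces and of all the $p_e$. Two models on the same state spaces are *equivalent* if they give the same $P_1,\dots,P_m$. A quantity is *identifiable* if it takes the same value in any two equivalent models. As usual in graphical identification, this is required of all positive models, not only generic ones.

## 3 Generalization of the risks under biased sampling

The studies enter only through the linear space

$$
L=\Big\{c\in\mathbb R^E:\ \sum_{e\in E_i}c_e=0\ \text{ for } i=1,\dots,m\Big\}.
$$

**Definition 3 (Loose factors).** Every weight is *loose*. Take the vertices $v$ in decreasing order. Let $L_v$ be the space of $c\in L$ such that $c_e=0$ unless $v\in\sigma(e)$ and $e$ is either a mechanism for $v$ or already declared loose. A mechanism $e$ for $v$ is *loose* if $c_e\ne0$ for some $c\in L_v$. A vertex is loose if its target mechanism is.

Informally, a mechanism is loose if a change in it can be hidden from all studies at once by changes in other factors. Looseness is computed by one Gaussian elimination per vertex.

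**Theorem 1 (Identification of the risks).** *A mechanism is identifiable if and only if it is not loose. The pair $(\psi_1,\psi_0)$ is identifiable if and only if no vertex of $D$ is loose.*

*If a mechanism $e$ for $v$ is not loose, there are rational numbers $\lambda_i$ such that, as a function of $x_v$,*

$$
p_e\ \propto\ \prod_{i}P_i^{\lambda_i}\ \prod_f p_f^{-\lambda(f)},\qquad \lambda(f)=\sum_{i:\,f\in E_i}\lambda_i. \tag{1}
$$

*Here $f$ runs over the non-loose mechanisms for later vertices that have $v$ in their scope.*

Fractional exponents cannot be avoided. Consider the graph with edges $A\to Y$, $X\to Y$ and $X\to Z_j$ for $j=1,2,3$. For $j\le3$, study $j$ records $(X,Z_j)$ in the target population and samples on $Z_j$. Study 4 records $(X,Z_1,Z_2,Z_3)$ in that population and samples on $(Z_1,Z_2,Z_3)$. Study 5 is a trial recording $(X,A,Y)$, with its own mechanisms for $X$ and $A$.

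**Proposition 1 (Do-calculus is incomplete).** *In this design the risks are identified by $\psi_a=\sum_xp_X(x)P_5(Y=1\mid a,x)$, where*

$$
p_X(x)\ \propto\ \left(\frac{P_1(x\mid z_1)\,P_2(x\mid z_2)\,P_3(x\mid z_3)}{P_4(x\mid z_1,z_2,z_3)}\right)^{1/2}. \tag{2}
$$

*Even when all variables are binary, $\psi_1$ is not a rational function of $P_1,\dots,P_5$.*

A derivation by do-calculus and the rules of probability ends in sums, products and quotients of the observed probabilities. No such derivation exists here.

## 4 Generalization of a single effect measure

### 4.1 Three linear tests

**The set $W$.** Let $W$ be the set of parents $z$ of $Y$ for which some $c\in L_Y$ has $c_Y\neq0$ and vanishes on every factor whose scope omits $z$. These are the variables along which an undetectable shift in the log-odds of $Y$ can vary.

**The scan.** Start with $\Sigma=\{Y\}$. Visit the vertices $u$ of $(D\setminus\{Y\})\cup\{A\}$ in decreasing order, and at each one consider the linear form $\beta_u(c)=\sum_{v\in\Sigma}c_v$ on $L_u$.

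- Suppose $u\ne A$. If $\beta_u\equiv0$, pass $u$. Otherwise, if $c_u+\beta_u(c)\equiv0$, add $u$ to $\Sigma$ and pass it. Otherwise stop: the scan is *broken*.
- Suppose $u=A$. If $\beta_A\equiv0$, stop: the scan is *blocked*. Otherwise pass $A$.

A scan that passes every vertex is *balanced*.

**Free vertices.** The last test asks whether other target mechanisms can change in a stratum where the outcome mechanism does not. For $J\subset W$ we define *$J$-loose* factors. Every weight is $J$-loose.

Take the vertices $v$ in decreasing order. For $U\subset W\cap\mathrm{pa}(v)$, let $L_{v,U}$ be the space of $c\in L$ such that $c_e=0$ unless both of the following hold:

- $U\cup\{v\}\subset\sigma(e)$;
- $e$ is a mechanism for $v$, or $e$ is $\big((U\cup\{v\})\cap W\big)$-loose.

When $(v,U)=(Y,\emptyset)$, require also $c_Y=0$. A mechanism $e$ for $v$ is $J$-loose if $c_e\neq0$ for some $c\in L_{v,U}$ with $U\subset J\cap\mathrm{pa}(v)$. A vertex of $D$ is *free* if its target mechanism is $\emptyset$-loose.

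Three facts follow directly from the definitions.

- **(F1)** A $J$-loose factor is $J'$-loose for every $J'\supset J$.
- **(F2)** For mechanisms of vertices after $Y$, $J$-loose means loose. Hence the target mechanism of $Y$ is $J$-loose exactly when $J\neq\emptyset$. In particular, $Y$ is not free.
- **(F3)** If $Y$ is not loose, then $W=\emptyset$, the scan is blocked, and $\emptyset$-loose means loose.

### 4.2 The five classes

**Theorem 2 (Classification).** *In any design, the set of identifiable measures is given by the first row of this table whose condition holds.*

| Condition | Identifiable measures |
|---|---|
| No vertex of $D$ is loose | all measures |
| The scan is broken, or $A\in W$, or some vertex is free | none |
| The scan is balanced | exactly the functions of the OR |
| The scan is blocked and $W=\emptyset$ | exactly the contrasts |
| The scan is blocked and $W\neq\emptyset$ | exactly the functions of the RD |

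*Each of the five classes occurs.*

All tests take polynomial time, except that finding the free vertices uses $\sum_v2^{|W\cap\mathrm{pa}(v)|}$ linear systems. That sum exceeds $|V|$ only when $W\ne\emptyset$, and it then serves only to separate "none" from "functions of the RD".

**Corollary 1.** *If a measure that is a function of neither the RD nor the OR is identifiable, then every contrast is identifiable. The same holds if both the RD and the OR are identifiable.*

The first statement applies to the RR, the survival ratio, the switch relative risk, and the probit and arcsine differences. No design favors any of these over another contrast.

The two exceptional measures are exceptional for different reasons. In the OR class, the risks are ambiguous on an open set of values. In the RD class, the ambiguity is confined to baseline strata where treatment has no effect. Such strata contribute nothing to the RD, but their unknown baseline risk affects every other measure.

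### 4.3 Conditional measures and hidden confounders

Let $C\subset V\setminus\{A\}$ be closed under taking parents. The *reduced design* deletes $C$ from the graph and from all scopes, and drops the mechanisms for vertices of $C$.

**Corollary 2.** *The conditional measure $\Phi(\psi_1(x_C),\psi_0(x_C))$ is identifiable if and only if $\Phi$ is identifiable in the reduced design. Theorem 2 therefore classifies these conditional measures too.*

Now allow a set of root vertices other than $A$ to be *hidden*, meaning that they are summed out of every $P_i$. Hiding variables can only shrink the set of identifiable measures, so the negative conclusions of Theorem 2 remain valid. More can be said when sampling does not depend on the outcome.

**Theorem 3 (Hidden confounders).** *Allow any set of hidden roots. Suppose that no weight has $Y$ or a descendant of $Y$ in its scope. Then either $(\psi_1,\psi_0)$ is identifiable, or no measure is.*

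In particular, in transportability theory without sampling bias, no single measure is easier to identify than the risks.

## 5 Examples

The graph has edges $X\to A$, $X\to Y$ and $A\to Y$, except where $X$ is absent. Studies use the target mechanisms unless stated otherwise. A survey has no weight.

| | Studies | Tests | Class |
|---|---|---|---|
| (a) | Trial with its own mechanisms for $X,A$; survey of $X$ | $X,Y$ not loose | all |
| (b) | As (a), but the trial also has its own mechanism for $Y$ | $A\in W$ | none |
| (c) | No $X$; study weighted on $Y$ | balanced | OR |
| (d) | As (c), plus a survey of $A$ | blocked, $W=\emptyset$ | contrasts |
| (e) | Study weighted on $(X,Y)$; survey of $(X,A)$ | blocked, $W=\{X\}$ | RD |
| (f) | Study weighted on $Y$ | broken at $X$ | none |

Design (a) is exchangeability in mean. Design (b) shows that, once the outcome mechanisms differ, exchangeability in effect measure must be justified from outside the diagram. In (f), no marginal measure is identifiable, but Corollary 2 recovers the OR given $X$.

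Design (e) is a frequency-matched case-control study with an exposure survey. Here $L$ is given by $c_X+c_A=0$ and $c_Y+c_w=0$, where $w$ is the weight. So $Y$ is loose, $W=\{X\}$, $L_A=0$, and $X$ is not free.

The RD in (e) has an explicit formula. Put $\pi=\mathbb P(A=1\mid x)$, known from the survey, and $\pi_y=\mathbb P(A=1\mid x,y)$, known from the case-control study. Bayes' rule gives

$$
\psi_1-\psi_0=\sum_{x:\ \pi_1\neq\pi_0}p_X(x)\,\frac{(\pi-\pi_0)(\pi_1-\pi)}{(\pi_1-\pi_0)\,\pi(1-\pi)}.
$$

Take two equally likely strata, one with risks $(0.4,0.2)$ and one with risks $(q,q)$. The data carry no information on $q$. The RD is $0.1$, while the RR can be anywhere in $(7/6,2)$.

## 6 Conclusion

For causal DAGs without hidden variables, we have determined which first-moment measures any collection of studies identifies. Only the RD and the OR can be singled out by a design, and each is singled out by some design.

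Two limits should be stated. The results concern identification, and estimation near the null strata of the blocked designs needs its own analysis. Also, when hidden confounding and outcome-dependent sampling occur together, Theorem 2 gives only necessary conditions. A complete criterion for that case remains open.

# Technical Appendices

We write $a,y\in\{0,1\}$ for the values of $A$ and $Y$. In formulas for $\delta$, binary variables are coded by $\pm1$, so that $x_A=2a-1$ and $x_Y=2y-1$. Primes refer to the second model of a pair.

## A Identification of the risks

### A.1 Linearization

Call a family $\delta=(\delta_e)_{e\in E}$, with $\delta_e$ a function of $x_{\sigma(e)}$, *admissible* if it satisfies two conditions.

1. $\delta(x)-\delta(\tilde x)\in L$ for all configurations $x,\tilde x$.
2. *Sign condition.* For each mechanism $e$ for $v$ and each configuration of the parents, $x_v\mapsto\delta_e(x)$ either vanishes identically or takes both signs.

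**Lemma 1.** *The log-ratios $\delta_e=\log(p'_e/p_e)$ of two equivalent models are admissible. Conversely, let $\delta$ be admissible. Then there are positive kernels with $\sum_{x_v}p_e\exp(\delta_e)=1$. For any such kernels and any weights, $p$ and $p'=p\exp(\delta)$ are equivalent models.*

*Proof.* We have $P_i=P'_i$ if and only if $\sum_{e\in E_i}\delta_e$ is constant, which is condition 1. A positive probability vector gives $\exp(\delta_e)$ mean one for some choice of that vector if and only if $\delta_e$ vanishes or takes both signs. ∎

Two consequences are used repeatedly. At a parent configuration where $\delta_e$ is constant in $x_v$, it is zero. At such a configuration, the common kernel $p_e=p'_e$ may be chosen freely.

**Lemma 2.** *If $\delta$ is admissible, then $\delta_e=0$ for every non-loose mechanism. Moreover $\delta(x)-\delta(\tilde x)\in L_v$ whenever $x$ and $\tilde x$ differ only at $v$.*

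*Proof.* Use induction on $v$ in decreasing order. The difference lies in $L$ and vanishes on factors whose scope omits $v$. By induction it also vanishes on non-loose mechanisms for later vertices. So it lies in $L_v$. If a mechanism $e$ for $v$ is not loose, $\delta_e$ is therefore constant in $x_v$, and hence zero. ∎

**Lemma 3 (Extension).** *Fix a vertex $u$, and let the later variables be binary. Let $\delta^0$ satisfy condition 1, depend only on variables up to $u$, and vanish on non-loose mechanisms. Suppose it satisfies the sign condition for the mechanisms of all vertices up to $u$. For each $w>u$, choose $c^w\in L_w$ that is nonzero on every loose mechanism for $w$, as a generic element is. Then*

$$
\delta=\delta^0+\sum_{w>u}\varepsilon_w\,c^w x_w
$$

*is admissible if each $\varepsilon_w$ is large enough relative to $\delta^0$ and the earlier $\varepsilon$'s. It equals $\delta^0$ on the mechanisms of vertices up to $u$. Admissibility persists under small changes of the $\varepsilon_w$, and under adding a small constant to $\delta_e$ for a loose mechanism $e$ of a vertex after $u$.*

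*Proof.* Condition 1 is clear. A non-loose mechanism has $\delta_e=0$. A loose mechanism for $w>u$ has $\delta_e=\varepsilon_wc^w_ex_w$ plus terms in earlier variables. The first term dominates, so $\delta_e$ takes both signs. The required inequalities are strict. ∎

### A.2 Proof of Theorem 1

A non-loose mechanism is identifiable by Lemma 2. If $e$ is a loose mechanism for $v$, take $c\in L_v$ with $c_e\ne0$ and apply Lemma 3 to $\delta^0=c\,x_v$. This gives equivalent models that differ at $e$.

For (1), let $F_v$ consist of the mechanisms for $v$ and the loose factors with $v$ in their scope. The form $c\mapsto c_e$ vanishes on the vectors of $L$ supported in $F_v$. On $\mathbb R^{F_v}$ it is therefore a rational combination of the equations defining $L$. That is, there are rational $\lambda_i$ with $\lambda(f)=\mathbf 1\{f=e\}$ for all $f\in F_v$. Now $\prod_iP_i^{\lambda_i}\propto\prod_fp_f^{\lambda(f)}$, and keeping the factors that involve $x_v$ gives (1).

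If no vertex of $D$ is loose, the risks are identifiable by Lemma 2. The converse uses Appendix C. If $Y$ is loose, the proof of Lemma 7(a) gives equivalent models with different risks. If $Y$ is not loose but another vertex of $D$ is, that vertex is free by (F3), and Lemma 10 applies. ∎

### A.3 Proof of Proposition 1

As functions of $x$, we have $P_j(x\mid z_j)\propto p_X(x)p_{Z_j}(z_j\mid x)$ for $j\le3$, and $P_4(x\mid z)\propto p_X(x)\prod_jp_{Z_j}(z_j\mid x)$. This gives (2).

Now let all variables be binary, with $x=\pm1$. Suppose $\psi_1=N(P)/Q(P)$ for polynomials $N,Q$, where $Q(P)$ is not identically zero on the models. Then $Q(P)\psi_1=N(P)$ is an identity of rational functions of the parameters. It therefore also holds at parameters with negative entries, wherever both sides are defined.

At a generic model, solve $\sum_zp_{Z_j}(z\mid x)t_j(z)=x$ for $t_j$. Generically $t_j$ has no zero entry. With $w_1,\dots,w_4$ denoting the weights, put

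$$
\tilde p_{Z_j}(z\mid x)=x\,t_j(z)\,p_{Z_j}(z\mid x),\qquad
\tilde p_X(x)=\frac{x\,p_X(x)}{p_X(1)-p_X(-1)},\qquad
\tilde w_j=\frac{w_j}{t_j},\qquad
\tilde w_4=\frac{w_4}{t_1t_2t_3}.
$$

Since $x^2=1$, the new kernels sum to one and all five laws $P_i$ are unchanged. But $\tilde p_X\neq p_X$, so $\psi_1$ changes at a generic model. This contradicts the identity. ∎

## B Sufficiency in Theorem 2

Fix two equivalent models with log-ratio $\delta$. Put $\theta(x)=\delta_Y|_{y=1}-\delta_Y|_{y=0}$. For $\Sigma\subset D$, put $G=\sum_{v\in\Sigma}\delta_v$.

**Lemma 4.** *Let $B$ be an initial segment of $D$, possibly empty, that is disjoint from $\Sigma$. Fix $a$ and $x_B$. Suppose that $G=\theta y+g$, where $\theta\neq0$ and $g$ do not depend on the remaining variables. Put $\eta=e^\theta-1$ and $T=e^{-g}$. Then the risks given $x_B$ under $\mathrm{do}(A=a)$ in the two models are*

$$
\mu=\frac{T-1}{\eta},\qquad \mu'=\frac{1+\eta}{\eta}\Big(1-\frac1T\Big). \tag{3}
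$$

*In particular, $\operatorname{logit}\mu'=\operatorname{logit}\mu+\theta$.*

*Proof.* Replacing $p_v$ by $p'_v$ for $v\in\Sigma$ still gives a probability law for $x_{D\setminus B}$. Hence $\mathbb E[e^G\mid x_B,\mathrm{do}(a)]=1$. In the same way $\mathbb E'[e^{-G}\mid x_B,\mathrm{do}(a)]=1$. These two equations are (3). ∎

**Lemma 5.** *The function $\theta$ depends only on $x_W$. At any stage of the scan, $G|_{y=1}-G|_{y=0}=\theta$, and $G$ does not depend on any passed vertex other than $A$. If the scan is blocked, $G$ does not depend on $A$ either, and $W$ consists of baseline vertices. If the scan is balanced, $W\subset\{A\}$.*

*Proof.* By Lemma 2, a mixed second difference of $\delta$ in $Y$ and a parent $z$ lies in $L_Y$. It vanishes on factors whose scope omits $z$. If $z\notin W$, its $Y$-coordinate is zero, so $\theta$ does not depend on $x_z$. No other member of $\Sigma$ has $Y$ in its scope, which gives the formula for the difference of $G$ in $y$.

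A difference of $\delta$ at $u$ is some $c\in L_u$. The corresponding difference of $G$ is $c_u+\beta_u(c)$ if $u$ was added to $\Sigma$, and $\beta_u(c)$ otherwise. It is zero if $u\ne A$ was passed, or if $u=A$ and the scan is blocked.

Finally, let $z\in W$, with witness $c$. Then $c\in L_z$, $c_z=0$ and $\beta_z(c)=c_Y\ne0$. So a scan that reaches $z\ne A$ breaks there, and a scan cannot be blocked if $A\in W$. ∎

**Lemma 6.** *Suppose $\theta(x^0)=0$. If a mechanism $e$ is not $J$-loose, then $\delta_e(x)=0$ whenever $x$ agrees with $x^0$ on $W\setminus J$. In particular, if no vertex is free, then $\delta_v(x)=0$ for all $v\in D$ at every $x$ with $\theta(x)=0$.*

*Proof.* Let $e$ be a mechanism for $v$, and use induction on $v$ in decreasing order. Let $\bar x$ be $x$ with its $W$-coordinates reset to those of $x^0$. Fix a value $\xi$ of $v$.

For $U\subset J\cap\mathrm{pa}(v)$, form the mixed difference of $\delta$ in the coordinates $U\cup\{v\}$, moving them from their values in $\bar x$ to $(x_U,\xi)$. This vector lies in $L$ and vanishes on factors whose scope does not contain $U\cup\{v\}$. All points involved agree with $x^0$ on $W\setminus(U\cup\{v\})$. By induction, the vector therefore vanishes on later mechanisms that are not $((U\cup\{v\})\cap W)$-loose. If $(v,U)=(Y,\emptyset)$, its $Y$-coordinate is zero because $\theta(\bar x)=0$.

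So the vector lies in $L_{v,U}$, and its $e$-coordinate is zero. Summing over $U$, by Möbius inversion, shows that $\delta_e$ takes the same value at $\xi$ as at $\bar x_v$ when the parents are as in $x$. Thus $\delta_e$ is constant in $x_v$ there, and hence zero. ∎

*Proof of sufficiency.* The first row of the table follows from Lemma 2. For the last three rows, no vertex is free and $A\notin W$.

*Balanced scan.* By Lemma 5, $W=\emptyset$, $\theta$ is constant, and $G=\theta y+g(a)$. If $\theta=0$, Lemma 6 shows that the risks agree. Otherwise Lemma 4 with $B=\emptyset$ shifts both logits by $\theta$. In both cases the OR is the same in the two models.

*Blocked scan.* Let $B$ be the set of baseline vertices. By Lemma 5, $G=\theta(x_B)y+g(x_B)$. If $\theta(x_B)\ne0$, Lemma 4 shows that the conditional risk given $x_B$ does not depend on $a$, in either model. Such a stratum contributes zero to both risk differences.

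If $\theta(x_B)=0$, Lemma 6 shows that the stratum has the same probability and the same conditional risks in both models. Hence the RD is the same. If also $W=\emptyset$, then $\theta$ is constant. Either the two pairs of risks agree or both lie on the diagonal, so every contrast is the same. ∎

## C Necessity in Theorem 2

Throughout, $\Phi$ is an identifiable measure. To reach a contradiction, it suffices to force $\Phi$ to take the same value at two points that differ only in $\psi_1$. Exchanging the two labels of $A$ maps equivalent pairs of models to equivalent pairs.

**Relays.** Consider a directed path from a binary vertex $v$ to a vertex $w$, whose interior contains neither $A$ nor $Y$. Give each interior vertex an extra $\pm1$ coordinate. Under the target mechanism, it copies the previous extra coordinate, or $x_v$ at the start, with probability $3/4$. Under other mechanisms it is uniform.

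We do this identically in both models, so $\delta$ is unchanged. The target mechanism of $w$ can then read a bit $s$ whose conditional mean, given the original variables before $w$, is $\lambda x_v$ for some $\lambda>0$. For a single edge, $s=x_v$. Different relays use independent noise.

### C.1 Changing the outcome mechanism

**Lemma 7.** *(a) If $Y$ is loose, $\Phi$ is a contrast. (b) If $A\in W$, no measure is identifiable. (c) If $W$ contains a baseline vertex, $\Phi$ is a function of the RD.*

*Proof.* Take $U=\emptyset$, $\{A\}$ or $\{z\}$ respectively, where $z\in W$ is a baseline vertex. There is $c\in L_Y$ with $c_Y=1$, supported on factors whose scope contains $U$. Let $p_Y,p'_Y$ be any kernels whose log-ratio $\varphi$ depends only on $(y,x_U)$. Lemma 3 applies to $\delta^0=c\varphi$ with $u=Y$. It gives equivalent models with these outcome kernels and with arbitrary common mechanisms for earlier vertices.

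In (a), constant kernels connect any two points of the diagonal. In (b), kernels depending only on $a$ connect any two points of the square.

In (c), let $z$ be a fair bit. On $z=1$, give $Y$ constant risks $\mu$ and $\mu'$ in the two models. On $z=-1$, use a common kernel that reads a relay from $A$, so that the risk under $\mathrm{do}(a)$ is any prescribed $h_a$ near $1/2$. Then

$$
\psi_a=(h_a+\mu)/2,\qquad \psi'_a=\psi_a+(\mu'-\mu)/2 .
$$

So $(\partial_1+\partial_0)\Phi=0$ on an open subset of each triangle, and by analyticity on both triangles. With (a), this proves (c). ∎

### C.2 Balanced and broken scans

**Lemma 8.** *If the scan is balanced, $\Phi$ is a function of the OR.*

*Proof.* A nonzero form $\beta_u$ can occur only if $Y$ is loose. Choose $c^A\in L_A$ with $\beta_A(c^A)\neq0$. Apply Lemma 3 to $\delta^0=\varepsilon_Ac^Ax_A$, and add a small constant $k$ to $\delta_Y$.

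By Lemma 5, $G=\theta y+g(a)$, with $\theta\neq0$ and $g(1)\neq g(0)$. As $(\varepsilon_Y,\varepsilon_A,k)$ varies, $(\theta,g(0),g(1))$ ranges over an open set. By (3), so does $(\theta,\psi_0,\psi_1)$, with $\psi_1\ne\psi_0$.

Varying $\theta$ with the first pair of risks fixed moves the second pair along a level curve of the OR. Thus $\sum_a\psi_a(1-\psi_a)\partial_a\Phi=0$ on an open subset of one triangle. Exchanging the labels of $A$ gives the same for the other triangle. Analyticity and Lemma 7(a) finish the proof. ∎

**Lemma 9.** *If the scan is broken, no measure is identifiable.*

*Proof.* Let the scan break at $u$, with current set $\Sigma$. As above, $Y$ is loose. Neither $\beta_u$ nor $c_u+\beta_u$ vanishes identically on $L_u$. So some $c\in L_u$ has $\beta:=\beta_u(c)\ne0$ and $\kappa:=-c_u/\beta\neq1$.

Give $u$ four values, on which a function $f$ takes four distinct values that include both signs. Apply Lemma 3 to $\delta^0=cf(x_u)$. If $u$ is a baseline vertex, choose $c^A$ with $\beta_A(c^A)\ne0$. Add a small constant to $\delta_Y$. By Lemma 5,

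$$
G=\theta y+g(a)+\beta f(x_u),\qquad\theta\ne0.
$$

If $u$ is a mediator, $g$ is constant and $(\theta,g)$ can vary over an open set. If $u$ is a baseline vertex, $(\theta,g(0),g(1))$ can vary over an open set.

The mechanisms before $u$ are common to both models. For $p_u$ we may take any positive kernel under which the mean of $e^{c_uf}$ does not depend on the parents. We then normalize $p'_u$ by adding a constant to $\delta_u$, which affects no other factor.

Put $T=e^{-g(a)-\beta f(x_u)}$. Let $\nu_a$ be the law of $x_u$ under $\mathrm{do}(a)$ in the first model, with expectation $\mathbb E_a$. In the second model this law is proportional to $\nu_aT^\kappa$. Lemma 4, with $B$ the vertices of $D$ up to $u$, gives

$$
\psi_a=\frac{\mathbb E_aT-1}{\eta},\qquad
\psi'_a=\frac{1+\eta}{\eta}\Big(1-\frac{\mathbb E_aT^{\kappa-1}}{\mathbb E_aT^{\kappa}}\Big). \tag{4}
$$

*Case 1: $u$ is a mediator.* Use a relay from $A$ to $u$, and set

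$$
p_u(\cdot\mid s)=\frac{\nu_0+\nu_1}{2}+s\,\frac{\nu_1-\nu_0}{2\lambda}.
$$

This realizes any $\nu_0,\nu_1$ near the uniform law with a common value $K=\mathbb E_aT^\kappa$.

Suppose first that $\kappa\neq2$. Then $\kappa-1\notin\{0,1,\kappa\}$. Up to four distinct real powers are linearly independent on four distinct positive points. So we can vary $\nu_1$ to change $\mathbb E_1T^{\kappa-1}$ while keeping $\mathbb E_1T$ and $K$ fixed. This changes $\psi'_1$ alone, a contradiction.

Suppose now that $\kappa=2$, and put $\zeta=(1+\eta)/K$. Then (4) becomes

$$
\psi'_a=1+\frac{1-\zeta}{\eta}-\zeta\psi_a .
$$

The moments $(\mathbb E_aT,\mathbb E_aT^2)$ range over an open set. So we can fix $\psi_1\ne\psi_0$ and let $(\eta,\zeta)$ range over an open set. The Jacobian determinant of $(\eta,\zeta)\mapsto(\psi'_1,\psi'_0)$ is $\pm(1-\zeta)(\psi_1-\psi_0)/\eta^2$. It is nonzero for $\zeta\ne1$, so $\Phi$ is constant on an open set, a contradiction.

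*Case 2: $u$ is a baseline vertex.* Let $u$ be independent of its parents, with any positive law $\nu$. Put $\tau=e^{-\beta f}$, and define

$$
\rho=\frac{\mathbb E\tau\ \mathbb E\tau^{\kappa-1}}{\mathbb E\tau^{\kappa}},\qquad S_a=1+\eta\psi_a=e^{-g(a)}\,\mathbb E\tau .
$$

Then (4) becomes $\psi'_a=(1+1/\eta)(1-\rho/S_a)$.

Since $\kappa\ne1$, the variable $\tau^{\kappa-1}$ is a strictly monotone function of $\tau$. Their covariance is therefore nonzero, and $\rho\neq1$. But $\rho\to1$ as $\nu$ approaches a point mass. So $\rho$ is a nonconstant rational function of $\nu$, and $(\psi_0,\psi_1,\eta,\rho)$ can vary over an open set.

At fixed $\psi_a$ we have

$$
S_a\,\partial_\rho\psi'_a=-\frac{1+\eta}{\eta},\qquad
S_a\,\partial_\eta\psi'_a=\frac1{\eta^2}\Big((2+\eta)\rho-S_a-\frac{(1+\eta)\rho}{S_a}\Big).
$$

The Jacobian of $(\eta,\rho)\mapsto(\psi'_1,\psi'_0)$ is thus singular only if $S_0=S_1$ or $S_0S_1=(1+\eta)\rho$. Choose a point of the open set that avoids both. Then $\Phi$ is constant on an open set, a contradiction. ∎

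### C.3 Free vertices

**Lemma 10.** *Suppose that the scan is not broken, $A\notin W$, and some vertex is free. Then no measure is identifiable.*

*Proof.* Let $v$ be the last free vertex. By (F2), $v\ne Y$. Let the variables in $W$ take values in $\{-1,0,1\}$, and all others in $\{-1,1\}$. Choose generic $c^{w,U}\in L_{w,U}$ and put

$$
\delta(x)=\sum_{w\ge v}\varepsilon_w\sum_{U\subset W\cap\mathrm{pa}(w)}c^{w,U}\,x_w\prod_{u\in U}x_u .
$$

We check the sign condition. Let $e$ be a mechanism for $w\geq v$. Fix its parents, and let $J$ be the set of parents in $W$ with nonzero value. By genericity, the coefficient of $x_w$ in $\delta_e$ is nonzero exactly when $e$ is $J$-loose.

A term coming from an earlier vertex $w'$ and a set $U$ can be nonzero only if $e$ is $((U\cup\{w'\})\cap W)$-loose and that set lies in $J$. By (F1), $e$ is then $J$-loose. So either $\delta_e$ vanishes at this configuration, or its $x_w$ term dominates once the $\varepsilon_w$ increase fast enough. Hence $\delta$ is admissible. If $v\in W$, add a small constant $k\neq0$ to $\delta_v$. This is allowed because $v$ is $J$-loose for every $J$.

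Let $\Omega=\{x_W=0\}$. On $\Omega$ we have $\delta_w=0$ for every $w\in D\setminus\{v\}$, including $Y$. Indeed, earlier vertices are unperturbed and later ones are not free. We may therefore choose the common outcome kernel freely on $\Omega$.

*Case 1: $v\notin W$.* On $\Omega$ we have $\delta_v=\gamma x_v$ with $\gamma\neq0$. Use relays to $Y$ from $A$ and from $v$. They let us make the conditional risk on $\Omega$ any function $h(a,x_v)$ near $1/2$. Put $m_a(\xi)=\mathbb P(\Omega,\,x_v=\xi\mid\mathrm{do}(a))>0$. Up to terms that do not involve $h$,

$$
(\psi_a,\psi'_a)=\sum_{\xi=\pm1}h(a,\xi)\,m_a(\xi)\,(1,e^{\gamma\xi}).
$$

The two vectors $(1,e^{\pm\gamma})$ are independent. So we can change $\psi'_1$ alone, a contradiction.

*Case 2: $v\in W$.* By Lemma 5, the scan is blocked and $W$ consists of baseline vertices. By Lemma 7(c), $\Phi$ is a function of the RD. By (F2), $\theta\ne0$ outside $\Omega$. As in Appendix B, those strata contribute zero to both risk differences.

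On $\Omega$, the second model's probabilities are $e^k$ times those of the first. Use a relay from $A$ to create a nonzero effect on $\Omega$. The two risk differences are then $r\neq0$ and $e^kr$. They are distinct and have the same sign, so they can be realized with a common value of $\psi_0$. This contradicts the injectivity of $\Phi$ in $\psi_1$. ∎

*Proof of Theorem 2.* The first row is Lemma 2. The second follows from Lemmas 7(b), 9 and 10. If neither row applies, then $Y$ is loose, since otherwise (F3) would give a free vertex. Necessity in the last three rows is then Lemma 8, Lemma 7(a), and Lemmas 5 and 7(c), respectively. Sufficiency is Appendix B. Section 5 realizes all five classes. ∎

Corollary 1 is read off from the table.

## D Conditional measures and hidden confounders

*Proof of Corollary 2.* Fixing $x_C$ in two equivalent models gives equivalent models of the reduced design. Their risks are the conditional risks. Conversely, equivalent models of the reduced design extend to equivalent models of the original design: make the variables of $C$ uniform and let no other factor depend on them. ∎

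*Proof of Theorem 3.* Suppose two equivalent models have different risks. After exchanging the labels of $A$ if necessary, we have $\psi_1\neq\psi'_1$. Modify both models in the same way.

1. Replace by uniform laws all mechanisms for strict descendants of $Y$, and all non-target mechanisms for $Y$.
2. Add a relay $s$ from $A$ to $Y$. Its path contains no hidden vertex, since hidden vertices are roots other than $A$.
3. In the target mechanism for $Y$, draw $y$ from the old kernel. Then output a Bernoulli variable with mean $\tfrac12+\tfrac18(\lambda+s)y$.

No weight involves $Y$ or its descendants. A study that uses the target mechanism of a relay vertex also records the preceding vertex of the path. Each new observed law is therefore obtained from the old one by marginalization and by kernels common to both models. So the new models are equivalent.

Under $\mathrm{do}(a)$, the bit $s$ is independent of the old outcome, and $\mathbb E[\lambda+s]=2\lambda a$. The new control risk is $1/2$ in both models. The new treated risks are $1/2+\lambda\psi_1/4$ and $1/2+\lambda\psi'_1/4$, which differ. By injectivity, no measure is identifiable. ∎
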